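\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newenvironment{proo}{\noindent{\bf Proof:}}{$\Box$\vspace{5mm}}

\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\IDF}{\mathrm{IDF}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\rest}{\mathord{\restriction}}

\begin{document}

\title{The Least Possible Set of Identities on $\aleph_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When the pairs from an uncountable cardinal $\kappa$ are given countably many colors, certain finite patterns of repeated colors cannot be avoided. These are the identities of $\kappa$, and they form a set $\I(\kappa)$. For $\kappa=\aleph_m$ with $2\le m<\omega$ this set depends on the model of set theory. Our concern is the part of it that no cardinal preserving forcing can remove.

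Shelah described $\I(\aleph_1)$ in \cite{ShII}, and $\I(\aleph_\omega)$ for a large continuum in \cite{Shtwo}. In each case the identities are generated by a finite duplication procedure. Between these cardinals, Gilchrist and Shelah \cite{GS1} found an identity $I_m$ that always belongs to $\I(\aleph_{m+1})$ and can be forced out of $\I(\aleph_m)$. They later showed that $\I(\aleph_2)=\I(\aleph_\omega)$ is consistent with $2^{\aleph_0}>\aleph_\omega$ \cite{GS2}. Shelah used identities to prove that $(\aleph_m,\aleph_0)$ may fail to be compact \cite{Sh604}. In \cite[Question 1.14]{Sh702} he asks for the least possible set of identities of a pair of cardinals, if there is one, or equivalently for the provable identities. We know of no earlier description of this set for any $m\ge2$.

We define, by two operations on finite structures, a class $\IDF_m$ for each $m\geq 1$. We prove that in every cardinal preserving extension of a model of GCH, $\I(\aleph_m)\supseteq\IDF_m$, and that in one such extension
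$$\I(\aleph_m)=\IDF_m\quad\mbox{for all }m\ge1\mbox{ at once.}$$
Thus the one omitted identity of \cite{GS1} is replaced by a complete list of those that can be omitted. The inclusion $\I(\aleph_2)\supseteq\IDF_2$ is proved in ZFC. For $m\ge3$ the inclusion uses a weak approachability assumption, which holds whenever there is no Mahlo cardinal in $L$.

As in \cite{GS1}, our forcing conditions are admitted according to the history of their construction. They also carry models as side conditions, a method due to Todorcevic \cite{To}. The closest precedent is Neeman's forcing with $\in$-chains of models of two sizes \cite{Ne}, whose residues and gaps correspond to the roots and intervals below. We need models of all sizes $\aleph_j$, but we only have to amalgamate a condition with a reflection of itself. The resulting operation was suggested by the amalgamations in Velleman's gap-2 morasses \cite{Ve}. For a different approach to side conditions on $\omega_m$, using countable models and squares, see \cite{JK}.

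Section 2 defines $\IDF_m$. Section 3 proves two amalgamation lemmas on which both directions depend. Sections 4 and 5 give the upper bound, and Section 6 the lower bound.

\section{Preliminaries}

An {\em identity} is represented by a pair $\langle A,E\rangle$ with $A$ finite and $E$ an equivalence relation on $[A]^2$. A coloring $f:[X]^2\to\omega$ {\em realizes} it if some injection $A\to X$ takes $E$-equivalent pairs to pairs of equal color. Realization by another identity is defined by regarding equivalence classes as colors. We write $\I(f)$ for the set of identities realized by $f$, and $\I(\kappa)$ for the intersection of the sets $\I(f)$ over all $f:[\kappa]^2\to\omega$. Let $I_m$ be the identity on ${}^{m+1}2$ in which two pairs are equivalent when they have the same longest common initial segment. The following result is used only for the strict inclusions in Theorem \ref{main}.

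\begin{theo}[\cite{GS1}]\label{gs}
Let $m\ge1$. Then $I_m\in\I(\aleph_{m+1})$, and some c.c.c.\ partial order forces $I_m\notin\I(\aleph_m)$.
\end{theo}

Throughout, $S$ is a set of the form $\{0,\dots,n\}$ or $\{0,\dots,n,\omega\}$. Its members are called {\em sorts}. The sort $\omega$ serves only to handle all $m$ in a single forcing.

\begin{defi}
A {\em frame} on $S$ consists of the following.
\begin{enumerate}
\item Disjoint finite linear orders $L_k$ $(k\in S)$ with last elements $\infty_k$. The other elements are {\em proper} and form the set $L_k^\circ$.
\item For each $x\in L_k^\circ$, a {\em height} $h(x)\in L_j$ for some $j<k$, and for each $a\le h(x)$ in $L_j$ a {\em restriction} $x|a\in L_k^\circ$. We require $h(x|a)=a$, $x|h(x)=x$, $(x|a)|b=x|b$ for $b\le a$, and $x|a<x$ for $a<h(x)$.
\item A set of {\em marks}. Each mark is a sequence $t\in\prod_{k\in S}L_k$ with a {\em type} $j\in S$, $j<\max S$, such that $t_k=\infty_k$ for $k\le j$, and $t_k$ is proper of height $\infty_j$ for $k>j$.
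\item For each $k$, an equivalence relation $E_k$ on $[L_k^\circ]^2$.
\end{enumerate}
The {\em trivial} frame has no proper elements and no marks.
\end{defi}

Note that $L_0=\{\infty_0\}$ and that $a\mapsto x|a$ is increasing.

\begin{defi}
For a mark $t$ define $\pi:L_k\to L_k$ by recursion on $k$:
$$\pi(\infty_k)=t_k,\qquad \pi(x)=x|\pi(h(x))\quad\mbox{for proper }x.$$
The {\em root} of $t$ is the least set $B$ that contains every $\infty_k$ and contains, along with $y$, the immediate predecessor of $\pi(y)$ if there is one.
\end{defi}

The recursion makes sense because inductively $\pi(x)\le x$. The intervals $[\pi(y),y]$, for $y\in B\cap L_k$, partition $L_k$. If $k$ is at most the type of $t$, then $\pi$ is the identity on $L_k$ and $L_k\subseteq B$.

An {\em embedding} $g:F\to F^+$ of frames consists of increasing maps $L_k\to L_k^+$ preserving $\infty_k$, heights and restrictions. The {\em block} $\bl_g(x)$ is the set of $z\in L_k^+$ for which $x$ is least with $z\le g(x)$. It is an interval ending in $g(x)$. We call it {\em plain} if either $x=\infty_k$ and the block is a singleton, or $x$ is proper and
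$$\bl_g(x)=\{g(x)|a: a\in\bl_g(h(x))\}.$$

\begin{defi}
$F^+$ is an {\em extension} of $F$ of type $j$ if there are an embedding $r:F\to F^+$ and a mark $t$ of $F^+$ of type $j$ such that:
\begin{enumerate}
\item $\bl_r(\infty_k)=\{t_k|a:a\in L_j^+\}\cup\{\infty_k\}$ for $k>j$, and all other blocks are plain;
\item the marks of $F^+$ are $t$ and the images of the marks of $F$;
\item $E_k^+$ is the least equivalence relation containing the image of $E_k$.
\end{enumerate}
\end{defi}

\begin{defi}\label{dup}
Let $t$ be a mark of $F$ with root $B$. Then $F^+$ is a {\em duplication} of $F$ over $t$ if there are embeddings $\ell,r:F\to F^+$ such that:
\begin{enumerate}
\item $\bl_\ell(y)=[r(\pi(y)),r(y)]$, and so $\ell(y)=r(y)$, for $y\in B$;
\item $\bl_\ell(x)$ is plain for $x\notin B$, and $\bl_r(x)$ is plain for $x\notin\pi[B]$;
\item the marks of $F^+$ are the images of the marks of $F$ under $\ell$ and $r$;
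\item $E_k^+$ is the least equivalence relation relating $g[e]$ to $g'[e']$ whenever $e\,E_k\,e'$ and $g,g'\in\{\ell,r\}$.
\end{enumerate}
\end{defi}

\begin{lemm}\label{unique}
Up to isomorphism, a frame has at most one extension of each type and at most one duplication over each mark.
\end{lemm}

\begin{proo}
We show by induction on $k$ that $L_k^+$, with its heights, restrictions and embeddings, is determined. The marks and the relations $E_k^+$ are then determined too. For an extension, clause 1 lists $L_k^+$ in order, and a restriction $r(x)|a$ appears in the list as $r(x|b)|a$, where $a\in\bl_r(b)$.

For a duplication over a mark of type $j$, we list $L_k^+$ in order by running through $L_k$. For $x\notin B$ we write the plain block $\bl_\ell(x)$. For $y\in B$ we write $r(\pi(y))$, followed by the plain blocks $\bl_r(x)$ with $\pi(y)<x\le y$. It remains to locate each restriction $g(x)|a$, $g\in\{\ell,r\}$, in this list. Replacing $x$ by $x|b$, where $a\in\bl_g(b)$, we may assume $a\in\bl_g(h(x))$. The term is then already listed, except in two cases.

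The first is $g=\ell$ and $x=y\in B$. Here $\ell(h(y))=r(h(y))$. By clause 1 every value of $r$ lies in the $\ell$-block of a member of $B$, so $h(y)\in B$. Hence either $a=r(\pi(h(y)))$, or $a\in\bl_r(b)$ with $\pi(h(y))<b\le h(y)$. Accordingly $\ell(y)|a=r(y)|a$ is the listed term $r(\pi(y))$ or the listed term $r(y|b)|a$.

The second is $g=r$ and $x=\pi(y)$ with $y\in B$. If $y$ is proper then $r(x)|a=\ell(y)|a$, and all terms with $g=\ell$ have been located. Otherwise $x=t_k$ has height $\infty_j$. All blocks of sort $j$ are singletons, so the term is $r(\pi(y))$.
\end{proo}

\begin{defi}
Let $\K(S)$ be the least class of frames on $S$ containing the trivial frames and closed under extension and duplication. Write $\K_m$ for $\K(\{0,\dots,m\})$. Then $\IDF_m$ is the set of identities realized by $\langle L_m^\circ,E_m\rangle$ for some frame in $\K_m$.
\end{defi}

The definition mentions only finite objects, so $\IDF_m$ is unchanged by forcing. The proof of Lemma \ref{unique} tells us how to compute both operations.

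For example, let $m=2$. An extension of type 1 of the trivial frame produces one proper element $y\in L_2$. An extension of type 0, with new mark $t$, then gives $L_1^\circ=\{t_1\}$ and $L_2^\circ=\{y|t_1<y<t_2\}$. The only proper element of the root of $t$ is $y$. Duplication over $t$ gives $L_1^\circ=\{\bar t_1<t_1\}$ and $L_2^\circ=\{y|\bar t_1<y|t_1<y<\bar t_2<t_2\}$, where bars denote images under $\ell$.

\section{Concrete Frames}

We now represent the elements of frames by sequences of ordinals. Put $\kappa_k=\omega_k$ for $k<\omega$ and $\kappa_\omega=\omega_{\omega+1}$. For each sort $k\ge1$ in use, fix a set $\Sigma_k$ of $\kappa_k$ many sequences from $\kappa_k$, each of length less than $\kappa_k$. We assume that $\Sigma_k$ is closed under taking initial segments and under prefixing finitely many terms. The sets $\Sigma_k$ will be specified in Sections 4 and 6.

\begin{defi}
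By recursion on $k$ we define the set $P_k$ of {\em nodes} of sort $k$, the set $Q_k=P_k\cup\{\kappa_k\}$, and a function $o$. For an ordinal $\xi$ let $o(\xi)=\xi$. Let $P_0=\emptyset$. A node of sort $k\geq 1$ is a triple $x=\langle k,s,a\rangle$, where $a\in Q_j$ for some $j<k$ and $s\in\Sigma_k$ has length $o(a)$. Put
$$h(x)=a,\qquad o(x)=\sum_{i<o(a)}(s(i)+1).$$
For $b\in Q_j$ with $o(b)\le o(a)$ put $x|b=\langle k,s\rest o(b),b\rangle$.
\end{defi}

By induction $o(x)$ is an infinite limit ordinal below $\kappa_k$, and $|P_k|\le\kappa_k$. Fix injections $\#:P_k\to\kappa_k$ whose values are odd ordinals and which satisfy $\#x\ge o(x)$.

\begin{defi}
The {\em content} of $\kappa_k$ is $C(\kappa_k)=\kappa_k\cup P_k$. The content $C(x)$ of a node $x=\langle k,s,a\rangle$ consists of:
\begin{enumerate}
\item the natural numbers;
\item for each ordinal $i\in C(a)$, the ordinal $s(i)$, and the node $y\in P_k$ with $\#y=s(i)$ if there is one;
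\item for each node $b\in C(a)$, the node $x|b$.
\end{enumerate}
A {\em chain} is a finite sequence from one $Q_k$ in which each term belongs to the content of the next.
\end{defi}

By induction on $k$, $z\in C(x)$ implies $o(z)<o(x)$. This also justifies clauses 2 and 3. In particular $o$ is strictly increasing along a chain. If $Y$ is a chain ending in $h(x)$, then by clause 3 the sequence $x|Y=\langle x|b:b\in Y\rangle$ is a chain ending in $x$.

\begin{defi}
A frame is {\em concrete} if each $L_k$, in its order, is a chain in $Q_k$ ending in $\kappa_k$, and its heights and restrictions are those just defined.
\end{defi}

\begin{lemm}\label{anchor}
For a concrete frame there are finite sets $W(x)\subseteq C(x)$, $x\in\bigcup_kL_k$, with the following properties. Call a chain an {\em $x$-chain} if it ends in $x$ and the content of its first term includes $W(x)$.
\begin{enumerate}
\item If $x$ is proper and $Y$ is an $h(x)$-chain, then $x|Y$ is an $x$-chain.
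\item The immediate predecessor of $x$, if any, lies in $W(x)$. Hence $x$-chains for consecutive elements $x$ concatenate to a chain.
\end{enumerate}
\end{lemm}

\begin{proo}
If $x$ is a node and $z\in C(x)$, there is a {\em witness} $w\in C(h(x))$ such that $z\in C(x|b)$ whenever $x|b$ is defined and $w\in C(b)$. Indeed, take the ordinal or node from which $z$ arises in clause 2 or 3, and take $0$ in clause 1. Now work downward through the sorts. Let $W(a)$ consist of the predecessor of $a$, if any, and one witness for each pair $x,z$ with $h(x)=a$ and $z\in W(x)$.
\end{proo}

Fix a sufficiently large regular $\theta$. A {\em model} is an elementary submodel of $H(\theta)$ containing the sequence of the sets $P_k$ and the maps $\#$.

\begin{defi}
A sequence $\tau\in\prod_{k\in S}Q_k$ is a {\em guide} of type $j$ for the model $M$ if $\omega_j\subseteq M$, $\tau_k=\kappa_k$ for $k\le j$, and for $k>j$ we have $\tau_k=\langle k,s_k,\kappa_j\rangle$, where $s_k$ maps $\omega_j$ onto $M\cap\kappa_k$ and all proper initial segments of $s_k$ belong to $M$.
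\end{defi}

Given a guide, define $\pi(\kappa_k)=\tau_k$ and $\pi(x)=x|\pi(h(x))$ for all nodes $x$ such that $x$ and $h(x)$ have sorts in $S$. Inductively $o(\pi(x))\le o(x)$, so this is well defined.

\begin{lemm}\label{trace}
Let $\tau$ be a guide for $M$ and let $x\in M$ be in the domain of $\pi$. Then
$$C(\pi(x))=M\cap C(x)\qquad\mbox{and}\qquad M\cap o(x)\subseteq o(\pi(x)).$$
If $\tau$ is a mark of a concrete frame, its root consists exactly of the elements of the frame that belong to $M$.
\end{lemm}

\begin{proo}
Let $j$ be the type. A node belongs to $M$ if and only if its code does. Thus $C(\kappa_k)\subseteq M$ for $k\le j$. For $k>j$, clause 2 puts into $C(\tau_k)$ exactly the members of $M\cap C(\kappa_k)$. The nodes $\tau_k|b$ of clause 3 are in $M$, since $b$ and $s_k\rest o(b)$ are. This proves the first assertion for $x=\kappa_k$, and the second follows from it.

Let $x=\langle k,s,a\rangle\in M$, and assume both assertions for $a$, which is in $M$. Apart from the natural numbers, $C(\pi(x))$ consists of the members of $C(x)$ that arise from some $w\in M\cap C(a)$. These belong to $M$, and by elementarity every other member of $M\cap C(x)$ is a natural number. Next let $\xi\in M\cap o(x)$. By elementarity $\xi<\sum_{i<\beta}(s(i)+1)$ for some $\beta\in M\cap o(a)$. Then $\beta<o(\pi(a))$, and so $\xi<o(\pi(x))$.

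Finally, each $\kappa_k$ is in $M$. If an element $y$ of the frame is in $M$, the predecessor of $\pi(y)$ lies in $C(\pi(y))\subseteq M$. So the root is contained in $M$. Any $x$ outside the root satisfies $\pi(y)\le x<y$ for some $y$ in the root. Then $o(\pi(y))\le o(x)<o(y)$, so $o(x)\notin M$ and $x\notin M$.
\end{proo}

\begin{lemm}\label{ext}
Let $F\in M$ be a concrete frame, where $M$ has a guide of type $j$. There is a concrete extension of $F$ of type $j$ in which $r$ is the inclusion and the new mark is a guide for $M$.
\end{lemm}

\begin{proo}
Choose $W\in M$ as in Lemma \ref{anchor}, and let $\tau$ be a guide. For $k>j$, prefix to $s_k$ the ordinals in $W(\kappa_k)$ and the codes of the nodes in $W(\kappa_k)$. The result is still a guide. Every content includes $\omega$, so now $W(\kappa_k)\subseteq C(\tau_k|a)$ for all $a\in Q_j$.

Define $R(x)$ by recursion on the sort. For $k\le j$ let $R(\kappa_k)=\langle\kappa_k\rangle$. For $k>j$ let $R(\kappa_k)$ be $\tau_k|L_j$ followed by $\kappa_k$. For proper $x$ let $R(x)=x|R(h(x))$. By Lemma \ref{anchor} each $R(x)$ is an $x$-chain, and their concatenation $L_k^+$ over $x\in L_k$ is a chain. Moreover $L_k^+=L_k$ for $k\le j$.

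The chains $L_k^+$ contain the heights of their terms. They are closed under restriction, because $x|a=(x|b)|a\in R(x|b)$ when $a\in R(b)$ and $b\le h(x)$. With the prescribed marks and equivalence relations they form an extension whose blocks are the $R(x)$.
\end{proo}

\begin{lemm}\label{amal}
Let $F$ be a concrete frame with a mark $\tau$ that is a guide for $M$, and suppose $F\in D\in M$. Then there are a concrete $\bar F\in D\cap M$ and a concrete duplication of $F$ over $\tau$ in which $r$ is the inclusion and $\ell$ is an isomorphism of $F$ onto $\bar F$.
\end{lemm}

\begin{proo}
Let $B$ be the root of $\tau$, and choose $W$ for $F$ by Lemma \ref{anchor}. For $y\in B$, Lemma \ref{trace} gives $y\in M$ and $W(\pi(y))\subseteq M$. Consider the statement that some concrete frame $\bar F\in D$ has the isomorphism type of $F$ and, with $\bar x$ denoting the element in the position of $x$, satisfies
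$$\bar y=y\quad\mbox{and}\quad W(\pi(y))\subseteq C\bigl(\overline{\pi(y)}\bigr)\qquad\mbox{for all }y\in B.\eqno(*)$$
It has finitely many parameters, all in $M$, and $F$ itself is a witness. So there is a witness $\bar F\in M$.

By recursion on $k$ we define sequences $R(x)$ and $\Lambda(x)$ for $x\in L_k$ such that
\begin{quote}
$R(x)$ is an $x$-chain, and $\Lambda(x)$ is a chain from $\pi(\bar x)$ to $\bar x$.
\end{quote}
Within a sort there are four steps. Concatenations follow the order of $L_k$.
\begin{enumerate}
\item For $x\notin\pi[B]$ let $R(x)=x|R(h(x))$ if $x$ is proper, and $R(x)=\langle x\rangle$ otherwise.
\item For $x\notin B$ let $\Lambda(x)=\bar x|\Lambda(h(x))$.
\item For $y\in B$ let $\Lambda(y)$ be $\pi(y)$ followed by the $R(x)$ with $\pi(y)<x\le y$.
\item For $y\in B$ let $R(\pi(y))$ be the $\Lambda(x)$ with $\pi(y)\le x<y$, followed by $\pi(y)$.
\end{enumerate}
Step 1 gives an $x$-chain by Lemma \ref{anchor}(1). Step 2 gives a chain beginning with $\bar x|\pi(h(\bar x))=\pi(\bar x)$. Step 3 gives a chain by Lemma \ref{anchor}(2), and its endpoints are correct because $\bar y=y$.

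If $x'$ immediately precedes $x$ in $L_k$, then by Lemma \ref{trace}
$$\overline{x'}\in M\cap C(\bar x)=C(\pi(\bar x)).$$
So the concatenation $L_k^+$ of all the $\Lambda(x)$, $x\in L_k$, is a chain. The sequence in step 4 is an interval of $L_k^+$, and hence is a chain. If $\pi(y)=y$ it is $\langle y\rangle$, which is a $y$-chain. Otherwise its first term is $\pi\bigl(\overline{\pi(y)}\bigr)$. The content of this term is $M\cap C\bigl(\overline{\pi(y)}\bigr)$, which includes $W(\pi(y))$ by $(*)$. This completes the recursion.

By steps 3 and 4, concatenating the $R(x)$ over an interval $[\pi(y),y]$, $y\in B$, gives the same sequence as concatenating the $\Lambda(x)$ over it. So $L_k^+$ is also the concatenation of all the $R(x)$. Therefore $r(x)=x$ and $\ell(x)=\bar x$ are increasing maps into $L_k^+$, with blocks $R(x)$ and $\Lambda(x)$. Steps 1--3 are clauses 1 and 2 of Definition \ref{dup}.

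The height of each proper term of $L_k^+$ lies in an earlier $L_i^+$ by construction. To see that $L_k^+$ is closed under restriction, apply the case analysis of Lemma \ref{unique}, which rewrites any $x|a$ or $\bar x|a$ as a listed term. It uses only the blocks of lower sorts, the law $(x|a)|b=x|b$, and the facts that $\bar y=y$ and $h(y)\in B$ for proper $y\in B$. The last fact holds here because $h(y)\in M$. Adding the prescribed marks and equivalence relations gives the duplication.
\end{proo}

\section{The Partial Order}

In this section and the next we assume GCH. For $1\le k\le\omega$ let $\Sigma_k$ consist of all sequences from $\kappa_k$ of length less than $\kappa_k$. Every member of $H(\theta)$ belongs to a model of size $\aleph_j$ that includes $\omega_j$ and is closed under sequences of length less than $\omega_j$. Such a model has a guide of type $j$.

Put $S_n=\{0,\dots,n,\omega\}$. A condition will use the sorts in some $S_n$, and the remaining sorts will be read off from the sort $\omega$ as follows. For $1\le k<\omega$ we define a surjection $\varphi_k:\kappa_\omega\to\omega_k$, and for each node $x=\langle\omega,s,a\rangle$ with $a$ of sort less than $k$ a node $\rho_k(x)\in P_k$, so that
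$$\rho_k(x)=\langle k,\varphi_k\circ s,a\rangle,\qquad\varphi_k(\#x)=\#\rho_k(x).$$
First map the ordinals that are not codes of such nodes onto $\omega_k$. This is possible since codes are odd. Then proceed by recursion on $\#x$, noting that all values of $s$ are below $\#x$. Put $\rho_k(\kappa_\omega)=\kappa_k$.

The map $\rho_k$ preserves heights and restrictions. If $x,y$ are in its domain and $y\in C(x)$, then $\rho_k(y)\in C(\rho_k(x))$, by inspection of the definition of content. So $\rho_k$ takes chains to chains, and in particular is injective on each chain.

\begin{defi}
A {\em condition} of {\em rank} $n$ is a concrete frame $F\in\K(S_n)$ together with colorings $c_k:[L_k^\circ]^2\to\omega$ $(k\in S_n)$ such that $c_k(e)=c_k(e')$ if and only if $e\,E_k\,e'$.

To {\em raise} such a condition, insert $L_{n+1}=\rho_{n+1}[L_\omega]$, copy $E_\omega$ and $c_\omega$ to it, and give each mark $t$ the new coordinate $\rho_{n+1}(t_\omega)$.

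Let $\PP$ be the set of conditions. Put $q\le p$ if the rank of $q$ is at least that of $p$ and, after $p$ is raised to the rank of $q$, its sets $L_k$, its set of marks and its colorings are contained in those of $q$.
\end{defi}

Raising yields a condition of rank $n+1$. Indeed, for operations of type at most $n$ the clauses for the sorts $n+1$ and $\omega$ are identical. So inserting a copy of the last sort throughout a construction of $F$ gives a construction in $\K(S_{n+1})$. Raising preserves containment, so $\le$ is transitive.

\begin{lemm}\label{generic}
Let $p\in\PP$ have rank $n\ge j$. Let $M$ be a model containing $p$, $\PP$ and $\langle\varphi_k:1\le k<\omega\rangle$, with a guide of type $j$ on $S_n$. There is $p^+\le p$ of rank $n$ that has a guide for $M$ as a mark and forces the generic filter to meet $D\cap M$ for every dense $D\in M$.
\end{lemm}

\begin{proo}
Extend the frame of $p$ by Lemma \ref{ext}, and give the new pairs distinct unused colors. Call the result $p^+$. Let $s_\omega$ be the sequence in the last coordinate of the new mark. For $n<k<\omega$, the sequence $\varphi_k\circ s_\omega$ maps $\omega_j$ onto $M\cap\omega_k$ and has its proper initial segments in $M$, because $\varphi_k$ is a surjection belonging to $M$. So the mark remains a guide for $M$ under raising. Hence every $q\le p^+$ has such a mark.

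Let $D\in M$ be dense and let $q\le p^+$ belong to $D$. It suffices to find $\bar q\in D\cap M$ compatible with $q$. Let $D'$ be the set of frames isomorphic to that of $q$ which become members of $D$ when the colorings of $q$ are transferred to them. It is defined from $D$ and a finite table of integers, so $D'\in M$. Lemma \ref{amal} gives $\bar F\in D'\cap M$, hence $\bar q\in D\cap M$, and a concrete duplication $F^+$ containing both frames.

An element common to the two frames lies in $M$, hence in the root, and so is fixed by $\ell$. The colorings of $q$ and $\bar q$ therefore agree on common pairs. Give all remaining pairs distinct unused colors. By Definition \ref{dup}(4) the result is a condition, and it lies below $q$ and $\bar q$.
\end{proo}

\begin{lemm}\label{card}
$\PP$ preserves all cardinals.
\end{lemm}

\begin{proo}
Suppose $p$ forces that $\dot g$ maps $\omega_j$ into $\kappa_k$, where $j<k\le\omega$. Raise $p$ to rank at least $j$. Apply Lemma \ref{generic} with a model $M$ of size $\aleph_j$ that contains the relation ``$q$ forces $\dot g(i)=\xi$''. Then $p^+$ forces the range of $\dot g$ into $M\cap\kappa_k$, which is bounded in $\kappa_k$. So each $\omega_k$ is preserved, and hence so is $\omega_\omega$. If $\kappa_\omega$ were collapsed, its new cofinality would be some $\omega_j$, which has just been excluded. Larger cardinals are preserved since $|\PP|\le\kappa_\omega$.
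\end{proo}

\section{Omitting the Identities Outside $\IDF_m$}

\begin{lemm}\label{trunc}
Let $F\in\K(S_n)$ and $1\le m\le n$. Discard the marks of type at least $m$, and then all sorts above $m$. The resulting frame belongs to $\K_m$.
\end{lemm}

\begin{proo}
We use induction on the construction of $F$. The clauses that govern a sort refer only to that sort and to lower ones. So an operation of type less than $m$ induces the same operation on the truncated frames. In an operation of type at least $m$, all blocks of sort at most $m$ are singletons, and the truncated frame is unchanged up to isomorphism.
\end{proo}

\begin{theo}\label{omit}
Assume GCH and let $G$ be $\PP$-generic. In $V[G]$, for every $m\ge1$ there is $f_m:[\aleph_m]^2\to\omega$ with $\I(f_m)\subseteq\IDF_m$.
\end{theo}

\begin{proo}
Let $X_m$ and $f_m$ be the unions of the sets $L_m^\circ$ and of the colorings $c_m$, over the conditions in $G$ of rank at least $m$. Any finite subset of $X_m$ lies in one of these conditions. So $f_m$ is a coloring of $[X_m]^2$, and $\I(f_m)\subseteq\IDF_m$ by Lemma \ref{trunc}.

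Given $\xi<\omega_m$ and a condition, raise the condition to rank at least $m$ and apply Lemma \ref{generic} with $j=0$ and $\xi\in M$. The new mark $\tau$ satisfies $\tau_m\in L_m^\circ$ and $o(\tau_m)>\xi$. By density $o[X_m]$ is unbounded in $\omega_m$. Since $X_m\subseteq P_m$ and cardinals are preserved, $|X_m|=\aleph_m$. Transfer $f_m$ to $\aleph_m$ by a bijection.
\end{proo}

\section{Inducing $\IDF_m$}

We no longer assume GCH. In its place we use a weak form of Shelah's approachability \cite{Shsucc}.

\begin{defi}
Let $2\le k<\omega$. An ordinal $\delta<\omega_k$ is {\em approachable} with respect to $\langle z_\alpha:\alpha<\omega_k\rangle$ if it has a cofinal subset of order type $\omega_{k-1}$ whose proper initial segments all belong to $\{z_\alpha:\alpha<\delta\}$. The statement $(A_k)$ says that for some such sequence the approachable ordinals are stationary in $\omega_k$.
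\end{defi}

We recall three standard sufficient conditions.
\begin{enumerate}
\item[(a)] $(A_k)$ holds if $2^{\aleph_{k-1}}=\aleph_k$. List all bounded subsets of $\omega_k$. Inside any club, build an increasing $\omega_{k-1}$-sequence in which each term exceeds the index of the set of earlier terms.
\item[(b)] $(A_k)$ holds in every cardinal preserving extension of a model of GCH. In the ground model list the subsets of $\omega_k$ of size less than $\aleph_{k-1}$. For a club of $\delta$, all those bounded in $\delta$ are listed before $\delta$. Every point of this club with cofinality $\omega_{k-1}$ is approachable, and this persists in the extension.
\item[(c)] $(A_k)$ follows from $\square_{\omega_{k-1}}$, which holds unless $\omega_k$ is Mahlo in $L$ \cite{Je}.
\end{enumerate}
The failure of $(A_2)$ is equiconsistent with a cardinal $\kappa$ that is $\kappa^+$-Mahlo \cite{Mi}.

\begin{lemm}\label{supply}
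Assume $(A_k)$ for $2\le k\le m$, and let $S=\{0,\dots,m\}$. The sets $\Sigma_1,\dots,\Sigma_m$ can be chosen so that, for each $j<m$, every member of $H(\theta)$ belongs to a model with a guide of type $j$.
\end{lemm}

\begin{proo}
Let $w$ be a parameter listing witnesses for the statements $(A_k)$ and surjections $e^k_\gamma:\omega_{k-1}\to\gamma+1$ for $\gamma<\omega_k$. Choose elementary submodels $N_1\subseteq\dots\subseteq N_m$ of $H(\theta)$ containing $w$, with $\omega_k\subseteq N_k$ and $|N_k|=\aleph_k$. Let $\Sigma_k$ be the set of sequences from $\omega_k$ of length less than $\omega_k$ that belong to $N_k$. For $k=1$, call every countable limit ordinal approachable.

We claim that each approachable $\delta<\omega_k$ is the range of some $g\in N_k$ with domain $\omega_{k-1}$ whose proper initial segments lie in every model $M$ with $w\in M$ and $M\cap\omega_k=\delta$. For $k=1$ any surjection in $N_1$ will do. For $k\ge2$, choose in $N_k$ a set witnessing approachability, with increasing enumeration $\langle\alpha_i:i<\omega_{k-1}\rangle$. Put $g(\Gamma(i,i'))=e^k_{\alpha_i}(i')$, where $\Gamma$ is G\"odel's pairing function. Since $i\le\Gamma(i,i')$, the sequence $g\rest\beta$ is definable from $w$, $\beta$ and $\{\alpha_i:i<\beta\}$. All three belong to $M$, which proves the claim.

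Now fix $j<m$ and $u\in H(\theta)$, and put $M_{m+1}=H(\theta)$. For $k=m,m-1,\dots,j+1$ choose a model $M_k\prec M_{k+1}$ containing $u$ and $w$, and a map $g_k$, such that:
\begin{enumerate}
\item $M_k\cap\omega_k$ is an approachable ordinal $\delta_k$, and $g_k$ is the map that the claim provides for it;
\item for $k<l\le m$, the model $M_k$ is closed under $g_l$, under $\xi\mapsto\min g_l^{-1}\{\xi\}$, and under $\beta\mapsto g_l\rest\beta$ $(\beta<\omega_{l-1})$.
\end{enumerate}
This is possible because $M_{k+1}$ includes $\omega_k$ and is closed under the maps in 2. A continuous chain of its elementary submodels of size $\aleph_{k-1}$, closed under these maps, supplies a club of candidates for $\delta_k$.

Let $M=M_{j+1}$, so that $\omega_j\subseteq M$. Put $s_{j+1}=g_{j+1}$, and $s_k=g_k\circ s_{k-1}$ for $k>j+1$. Then $s_k\in N_k$. For $k>j+1$ clause 2 gives $g_k[M\cap\omega_{k-1}]=M\cap\omega_k$, so each $s_k$ maps $\omega_j$ onto $M\cap\omega_k$. Let $i<\omega_j$. By the claim $s_{j+1}\rest i\in M$. If $s_{k-1}\rest i\in M$, its range is bounded by some $\beta\in M\cap\omega_{k-1}$, and then $s_k\rest i=(g_k\rest\beta)\circ(s_{k-1}\rest i)\in M$. So the $s_k$ define a guide.
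\end{proo}

\begin{theo}\label{induce}
Let $m\ge1$ and assume $(A_k)$ for $2\le k<m$. Then $\IDF_m\subseteq\I(\aleph_m)$. In particular ZFC proves $\IDF_2\subseteq\I(\aleph_2)$.
\end{theo}

\begin{proo}
Let $f:[\omega_m]^2\to\omega$. Adding a Cohen subset of $\omega_m$ adds no sequences of length $\omega_{m-1}$. It therefore preserves $\omega_1,\dots,\omega_m$, the hypothesis, and $\I(f)$. It also forces $2^{\aleph_{m-1}}=\aleph_m$. So by (a) we may assume $(A_k)$ for $2\le k\le m$, and take the sets $\Sigma_k$ from Lemma \ref{supply}.

Say that a concrete frame {\em respects} $f$ if $e\,E_m\,e'$ implies $f(o[e])=f(o[e'])$. Since $o$ is injective on $L_m^\circ$, it suffices to show that every member of $\K_m$ has a concrete copy respecting $f$.

Let $G_0=\prod_{k\le m}Q_k$. Let $G_{n+1}$ be the set of members of $G_n$ that are guides for some model containing $f$ and $G_n$. We prove the following by induction on the construction of a frame in $\K_m$.
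\begin{quote}
For every $n$, the frame has a concrete copy that respects $f$ and has all its marks in $G_n$.
\end{quote}
This is clear for the trivial frame.

Consider an extension of type $j$. Take a copy $F$ of the preceding frame as required for $n$. Choose a model $M$ with a guide of type $j$ that contains $F,f,G_0,\dots,G_n$. By induction on $i\le n$, every guide for $M$ belongs to $G_i$. So the extension given by Lemma \ref{ext} has its marks in $G_n$. It respects $f$, since no new equivalences between distinct pairs are introduced. By Lemma \ref{unique} it is a copy of the given extension.

Consider a duplication. Take a copy $F$ of the preceding frame as required for $n+1$. The mark over which we duplicate is then a guide for some $M$ containing $f$ and $G_n$. Let $D$ be the set of concrete frames isomorphic to $F$ that have their marks in $G_n$ and in which each pair $e$ of sort $m$ has the same value $f(o[e])$ as the corresponding pair of $F$. These values form a finite table of integers, so $D\in M$. Also $F\in D$. The duplication given by Lemma \ref{amal} has its marks in $G_n$, and it respects $f$ by Definition \ref{dup}(4). By Lemma \ref{unique} it is a copy of the given duplication.
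\end{proo}

We can now put the two halves together.

\begin{theo}\label{main}
Assume GCH. In every cardinal preserving extension, $\I(\aleph_m)\supseteq\IDF_m$ for all $m\ge1$. There is a cardinal preserving extension satisfying Martin's Axiom and $2^{\aleph_0}>\aleph_\omega$ in which
$$\I(\aleph_m)=\IDF_m\subsetneq\IDF_{m+1}=\I(\aleph_{m+1})\qquad\mbox{for all }m\ge1.$$
\end{theo}

\begin{proo}
The first assertion follows from (b) and Theorem \ref{induce}. For the second, force with $\PP$ and then with the usual c.c.c.\ iteration for Martin's Axiom with continuum above $\aleph_\omega$. Cardinals are preserved by Lemma \ref{card}. The second forcing does not change the sets $\I(f_m)$ of Theorem \ref{omit}, so the equalities hold. The inclusion $\I(\aleph_m)\subseteq\I(\aleph_{m+1})$ is trivial, and $I_m\in\I(\aleph_{m+1})$ by Theorem \ref{gs}. By the same theorem $I_m\notin\I(\aleph_m)$ in some cardinal preserving extension, so $I_m\notin\IDF_m$ by the first assertion.
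\end{proo}

\begin{coro}
Suppose that ZFC has an $\omega$-model, and let $I$ be an identity. Then ZFC proves $I\in\I(\aleph_2)$ if and only if $I\in\IDF_2$. For each $m\ge1$, the theory ZFC $+$ ``no cardinal is Mahlo in $L$'' proves $I\in\I(\aleph_m)$ if and only if $I\in\IDF_m$.
\end{coro}

\begin{proo}
Membership in $\IDF_m$ is certified by a finite construction, so the implications from right to left follow from Theorem \ref{induce} and (c). For the converse, take a countable $\omega$-model of ZFC $+\ V=L$ with no Mahlo cardinal, and force over it as in Theorem \ref{main}. The result satisfies both theories, and its $\I(\aleph_m)$ is the true $\IDF_m$.
\end{proo}

Two questions are left open. We do not know whether the assumptions $(A_k)$ can be dropped from Theorem \ref{induce} when $m\ge3$. If they can, then $\IDF_m$ is the set of identities of $\aleph_m$ provable in ZFC alone. Also, the definition shows that $\IDF_m$ is recursively enumerable, but we do not know whether it is recursive for $m\ge2$.

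\end{document}
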